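# Persson surfaces via one blow-up: short proofs of the compactification and Torelli theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Nguyen, Wu and Zhang described the KSBA compactification of the moduli of Persson surfaces and proved a generic Torelli theorem for them. We give short proofs of both results. The compactification comes from one blow-up of the GIT quotient of eight lines. Charts of the moduli stack come from square roots of the boundary equations. The Torelli theorem follows from the classical theorem for six lines and one identity between cross-ratios. We also correct the description of the most degenerate surfaces.

## 1. Statements

We work over $\mathbb C$. Put $I=\mathbb F_2^3$, $G=\mathbb F_2\times I$, and $g_i=(1,i)$ for $i\in I$. Any three of the eight $g_i$ are independent, any five generate $G$, and all eight sum to zero. The automorphisms of $G$ permuting them form the affine group $\mathrm{Aff}=\mathbb F_2^3\rtimes \mathrm{GL}_3(\mathbb F_2)$.

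A character $\chi=\chi_w$ of $G$ is determined by the set $w=\{i:\chi(g_i)=-1\}$. These sets form a collection $\mathcal H$ consisting of $\emptyset$, $I$ and the 14 affine planes.

Given lines $D_i=\{\ell_i=0\}\subset\mathbb P^2$ and a set $w\subset I$ of even size, put $f_w=\prod_{i\in w}(\ell_i/x)$, where $x$ is a fixed linear form. For lines in general position, the normalization $\pi:X\to\mathbb P^2$ in the field generated by the $\sqrt{f_w}$, $w\in\mathcal H$, is a *Persson surface* [Pe, MP]. The group $G$ acts on $\sqrt{f_w}$ by $\chi_w$. The inertia generator, or *label*, of $D_i$ is $g_i$.

Let $M_n$ be the moduli space of $n$ ordered lines in general position. Let $\overline M$ be the closure of $M_8$ in the moduli space of marked stable pairs $(Y,\frac12\sum D_i)$. Let $\mathcal N$ be the closure of the Persson covers in the stack of stable surfaces with a $G$-action. Closures carry the reduced structure. The compactified stack of Persson surfaces is obtained by forgetting the labelling:
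$$\overline{\mathcal M}^{s}=[\mathcal N/\mathrm{Aff}].$$
Thus it is a stack of $G$-covers, as in [FNWZ, Remark 3.16].

**Theorem A.**

1. *$\overline M$ is a smooth blow-up of $(\mathbb P^2)^8/\!/\mathrm{PGL}_3$. The coarse space of $\overline{\mathcal M}^s$ is $\overline M/\mathrm{Aff}$, and it is unirational.*
2. *The Deligne–Mumford stack $\overline{\mathcal M}^s$ is smooth.*
3. *The stable limits of Persson surfaces are $G$-covers of the pairs in $\overline M$. The surface $Y$ is $\mathbb P^2$ (type 0), $\mathbb P^2\cup\mathbf F_1$ (type I), or $\mathbb P^2\cup(\mathbb P^1\times\mathbb P^1)\cup\mathbb P^2$ (type II).*
4. *At general points of the strata of types I and II, the normalized covers are as follows. Type II has two cases.*

| Type | Over each plane | Over $\mathbf F_1$ or $\mathbb P^1\times\mathbb P^1$ | Over each double line |
|---|---|---|---|
| I | K3 with $8A_1$ | elliptic surface with $8A_1$ | elliptic curve |
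| IIa | K3 with $4A_3$ | abelian surface | elliptic curve |
| IIb | K3 with $10A_1$ | K3 with $16A_1$ | two rational curves |

Let $\widetilde M$ be the moduli space of pairs $(X,L)$, with $X$ a Persson surface and $L$ a line bundle of order two. The étale double cover $Z_L\to X$ is a $(\mathbb Z/2)^5$-cover of the plane. The anti-invariant part of $H^2(Z_L,\mathbb Q)$ has exactly four eigenspaces with $H^{2,0}\neq0$ (§6). Each has a period point in the quotient $\Omega/\Gamma$ recalled in (T) below.

**Theorem B.** *The period map $\widetilde M\to(\Omega/\Gamma)^4/S_4$ has generic degree two onto its image. The same holds for the map to $(\Omega/\Gamma)^4$ when an ordering of the four eigenspaces is included in the data.*

### Previous work and what is new

Theorems A and B are Theorems 1.3 and 1.5 of Fang–Nguyen–Wu–Zhang [FNWZ], subject to the three points below. I know of no other proof. Their proof of the first theorem uses:

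- Alexeev's theory of matroid tilings, stable toric varieties and wall crossing [Al];
- the theory of non-normal abelian covers [AP1];
- $\mathbb Q$-Gorenstein obstruction theory and vanishing theorems.

We use none of these. We write down the family, and a separatedness argument shows that it contains every limit. The blow-up description of $\overline M$ and the explicit charts of the stack are new. For Theorem B we keep the reduction to four K3 surfaces from [FNWZ], which follows [PZ], and give a new elementary reconstruction of the eight lines.

Three points in the original statements need attention.

- **Type II.** Theorem 1.3(4) of [FNWZ] omits case IIb and calls the middle component in case IIa a K3 surface. That component has Euler number zero. The table gives the corrected statement.
- **The stack.** We show in §7 that $\overline{\mathcal M}^s$ is the normalization of the closure of the Persson locus in the stack of all stable surfaces, and that this closure is not normal. So the smoothness statement has to refer to the stack of covers.
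- **The period map.** The target $\mathcal D^\rho/\Gamma_\rho$ of [FNWZ] is $(\Omega/\Gamma)^4$. Monodromy on $\widetilde M$ permutes the four factors, so one must order them or divide by $S_4$. Theorem B covers both conventions.

The method has precedents. Moduli spaces of stable pairs are described by blow-ups in [KiM, AP2, GS]. The one-parameter version of the construction in §3 appears in [FNWZ]. The local model in §4 is that of admissible covers [ACV]. Using relations among invariants to control relabellings, as in §6, is in the spirit of [BK].

### Results used

Besides textbook material, we use the following.

**(GIT)** [MFK, Prop. 4.3]. An $n$-tuple of lines is stable for the symmetric linearization if and only if fewer than $n/3$ coincide and fewer than $2n/3$ pass through any point. Semistability is given by the weak inequalities.

**(K1)** [Ko, Ch. 8]. Stable pairs of fixed dimension, coefficients and volume form a separated Deligne–Mumford stack of finite type. In particular, automorphism schemes of stable families are finite over the base. Hence the stack of stable surfaces with a $G$-action is finite over the stack of stable surfaces.

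**(K2)** [Ko, Cor. 4.55]. For $S$ smooth, $f:(\mathcal X,\Delta)\to S$ is locally stable if and only if $(\mathcal X,\Delta+f^*\Theta)$ is slc for every simple normal crossing divisor $\Theta\subset S$. For normal total spaces, local stability is therefore preserved by crepant birational contractions and crepant finite covers [KM, 2.30, 5.20].

**(T)** [MSY, §§0.11, 0.13, Props. 2.8.2, 2.10.1]. Let $\Omega$ be the period domain of the lattice $U(2)^2\oplus\langle-2\rangle^2$, and $\Gamma(2)$ its level two congruence group. The period map $M_6\to\Omega/\Gamma(2)$ of double planes branched over six lines is injective. Permutations of the lines are induced by an extension $\Gamma$ of $S_6$ by $\Gamma(2)$. Thus $M_6/S_6\to\Omega/\Gamma$ is injective.

## 2. The blow-up

Let $Q$ be the GIT quotient of eight ordered lines. By (GIT), stability and semistability both mean:

$$\text{at most two lines coincide, and at most five pass through a point.}\tag{$*$}$$

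Stabilizers are trivial. Indeed, if all $\ell_i$ were eigenvectors of a non-scalar matrix, they would lie in the union of a one-dimensional and a two-dimensional subspace, giving $8\le2+5$. So $Q$ is smooth and projective, and it carries a universal arrangement.

For a five-element set $J\subset I$, let $Z_J\subset Q$ be the locus where the lines in $J$ are concurrent. Suppose an arrangement has two quintuple points, with index sets $J,J'$. The lines in $J\cap J'$ all equal the line joining these points, so $|J\cap J'|=2$. The triples $I\setminus J$ and $I\setminus J'$ are then disjoint. Hence there are at most two quintuple points.

Near a point of $Z_J$, number the lines so that $J=\{1,\dots,5\}$, $D_1\ne D_4$, and $J'=\{4,\dots,8\}$ if there is a second quintuple point. Choose coordinates with
$$\ell_8=x,\qquad \ell_1=y,\qquad \ell_4=z,\qquad \ell_i=a_ix+b_iy+c_iz .$$
The fifteen coefficients of the other five lines are coordinates on a torus bundle over a neighbourhood in $Q$. In these coordinates,
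$$Z_J=\{a_2=a_3=a_5=0\},\qquad Z_{J'}=\{b_5=b_6=b_7=0\}.$$
So the $Z_J$ are smooth of codimension three and meet transversally. Choosing a local section, we regard the coefficients as functions on $Q$.

Let $B\to Q$ be the blow-up of the product of the ideals of the $Z_J$. It is smooth and projective, and $S_8$ acts on it. It is rational, since it contains the open subset $M_8$ of $(\mathbb P^2)^4$. The exceptional divisors $E_J$ cross normally. We stratify $B$ by the set of $E_J$ containing a point.

Let $t,t'$ be local equations of $E_J,E_{J'}$. Then $a_i=t\alpha_i$ for $i\in J$. The point
$$(\alpha_2:\alpha_3:\alpha_5)\in\mathbb P^2$$
is the normal direction to $Z_J$ recorded by the blow-up. The same applies to $J'$. Throughout, we omit anything referring to a quintuple point that is absent.

## 3. The stable pairs

Pull the universal plane back to $B$ and blow up the quintuple points over the $E_J$. Locally the centres are
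$$\{t=y=z=0\}\quad\text{and}\quad\{t'=x=z=0\}.$$
They are smooth and disjoint. Call the result $\mathcal Y'$, its exceptional divisors $F_J$, and the strict transforms of the lines $\mathcal D_i$.

A fibre of $\mathcal Y'\to B$ has a *main component*, the plane blown up at its quintuple points. A plane $Y_J$ is attached along each exceptional curve $C_J$. Near a general point of $C_J$, setting $x=1$ and $u=t/y$, the family is
$$uy=t.\tag{1}$$
On $Y_J$, with coordinates $(\xi:y:z)$ where $\xi=tx$, we have
$$C_J=\{\xi=0\},\qquad D_i=\{\alpha_i\xi+b_iy+c_iz=0\}\quad(i\in J).\tag{2}$$

These five lines are not concurrent, because $D_1\cap D_4=(1:0:0)$ and some $\alpha_i\neq0$. Two of them meet on $C_J$ exactly when the original lines coincide. So at most two pass through any point of $C_J$, and at most two coincide.

Together with $(*)$, this shows that on every component the divisor $\sum C_J+\frac12\sum D_i$ has coefficients at most $1$ and multiplicity at most $2$ at each point. Its branches are smooth and pairwise transversal, so it is log canonical. Thus $(\mathcal Y',\frac12\sum\mathcal D_i)\to B$ is locally stable.

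Let $H$ be the class of a line. Locally over $B$,
$$2K_{\mathcal Y'/B}+\sum\mathcal D_i\sim\Big(-6H+4\sum F_J\Big)+\Big(8H-5\sum F_J\Big)=2H-\sum F_J .$$
This line bundle is generated by
$$tx^2,\quad t'y^2,\quad z^2,\quad xy,\quad xz,\quad yz,$$
where an absent $t$ or $t'$ is replaced by $1$. These sections embed each $Y_J$ as a plane. On the main component they give the conics through the quintuple points. That system is an embedding if there is at most one such point. If there are two, it contracts the line $D_4=D_5$ joining them, and the image is a smooth quadric.

Let $\mathcal Y'\to\mathcal Y$ be the contraction over $B$ defined by this line bundle. It is birational and crepant. By (K2), $(\mathcal Y,\frac12\sum\mathcal D_i)\to B$ is a stable family. Each component of a fibre maps finitely and birationally, hence isomorphically, onto the smooth surface just described. So the fibres have type 0, I or II according to the number of quintuple points.

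**Proposition 1.** *This family induces an isomorphism $B\cong\overline M$. Its fibres have no nontrivial automorphisms as marked pairs.*

*Proof.* Let $T$ be $\operatorname{Spec}\mathbb C$ or $\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^2)$. Take two $T$-points of $B$, each lying in a stratum, and an isomorphism $\phi$ of their marked pairs. We claim that the points are equal and $\phi$ is the identity.

Over a stratum the components form smooth families, which $\phi$ respects. The main component recovers the original arrangement. In type I, contract $C_J$. In type II, project the quadric from $C_J\cap C_{J'}$; the exceptional curve becomes $D_4=D_5$. So the two points have the same image in $Q$. As stabilizers are trivial, $\phi$ is the identity on the main component.

On $Y_J$, the map $\phi$ fixes $C_J$ pointwise and preserves $D_1\cap D_4$. So it has the form $(\xi:y:z)\mapsto(\lambda\xi:y:z)$. By (2), the two points have the same $(\alpha_2:\alpha_3:\alpha_5)$, and likewise for $J'$. Hence they are equal. Then $\lambda=1$, since some $\alpha_i$ is a unit. This proves the claim.

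Now let $\tau$ be any tangent vector to $B$ along which the pair deforms trivially. By (1), $dt(\tau)=0$, since otherwise the node would be smoothed to first order. Likewise $dt'(\tau)=0$. So $\tau$ is tangent to a stratum, and the claim gives $\tau=0$.

The classifying map is therefore injective on points and tangent vectors, and it lands in the locus without automorphisms. Since $B$ is proper, it is a closed embedding. Its image is the closure of $M_8$. ∎

## 4. The covers and the stack

Fix $m\in B$. Over a small neighbourhood of $m$, define a cover $S$ by
$$s^2=t,\qquad s'^2=t'.$$
It is smooth and has one point $0$ over $m$. The pullback $\mathcal Y_S$ is slc and regular in codimension one, hence normal. Let $\pi:\mathcal X\to\mathcal Y_S$ be its normalization in the field generated by the $\sqrt{f_w}$, $w\in\mathcal H$.

Along a divisor that does not dominate $S$, each $\ell_i/x$ has order $0$ or $2$. The order is $2$ precisely along $F_J$ with $i\in J$. So the branch divisors of $\pi$ are exactly the $\mathcal D_i$, and
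$$K_{\mathcal X}\sim_{\mathbb Q}\pi^*\Big(K_{\mathcal Y_S}+\tfrac12\sum\mathcal D_i\Big).$$
By (K2), $\mathcal X\to S$ is a stable family. It defines a map $S\to\mathcal N$. Write $X_m$ for its fibre at $0$. Taking invariants commutes with base change, so $X_m/G$ is the fibre $Y_m$ of $\mathcal Y$.

Near a general point of $C_J$, the form $\ell_i$ is $y$ times a unit if $i\in J$, and a unit otherwise. So étale locally we are adjoining $\sqrt y$ to $uy=s^2$. Thus $\mathcal X$ consists there of eight copies of
$$\mu\nu=s,\qquad u=\mu^2,\quad y=\nu^2.\tag{3}$$
Each copy has stabilizer generated by $g_J=\sum_{i\in J}g_i$, which acts by $(\mu,\nu)\mapsto(-\mu,-\nu)$.

**Lemma 2.**

(a) *The $G$-surface $X_m$ determines $m$.*

(b) *The map $S\to\mathcal N$ is injective on tangent vectors at $0$.*

(c) *Every $G$-equivariant automorphism of $X_m$ extends to an equivariant automorphism of $\mathcal X$ covering an automorphism of $(S,0)$.*

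*Proof.* (a) Discard the double curves of $Y_m$ and finitely many points, so that at most two $D_j$ pass through each remaining point. The double cover $X_m/\ker\chi_w$ has branch divisor $\sum_{j\in w}D_j$. Since any three labels are independent, $D_i$ is the scheme-theoretic intersection of these divisors over all $w\ni i$. So $X_m$ determines the marked pair, and Proposition 1 applies.

(b) The reconstruction in (a) commutes with base change. So if the $G$-surface deforms trivially along $\tau$, the image of $\tau$ in $B$ is zero. By (3), also $ds(\tau)=ds'(\tau)=0$. Hence $\tau=0$.

(c) By Proposition 1, the automorphism induces the identity on $Y_m$. Over the generic point of each component, $X_m$ is a $G$-torsor, so the automorphism acts there as an element of $G$. Composing with an element of $G$, we may assume it is trivial over the main component. Over $Y_J$ it then fixes the preimage of $C_J$ pointwise, so by (3) it is trivial or equals $g_J$.

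Consider the involution of $\mathcal X$ that sends $s$ to $-s$ and fixes $s'$, the functions on $\mathcal Y$ and all $\sqrt{f_w}$. In (3) it is $(\mu,\nu)\mapsto(-\mu,\nu)$. It acts as $g_J$ over $Y_J$ and trivially over the other components. This involution and its analogue for $J'$ generate all the remaining possibilities. ∎

**Proof of Theorem A(1)–(3).** Let $X$ be any point of $\mathcal N$. Let $N$ be the base of its universal formal deformation in $\mathcal N$. It is reduced, and the group $\operatorname{Aut}_G(X)$ of equivariant automorphisms acts on it.

The arcs $\operatorname{Spec}\mathbb C[[\theta]]\to N$ through the origin whose generic fibre is a Persson cover are Zariski dense in $N$. Take such an arc. After a finite base change, its generic fibre comes from a point of $M_8$. Since $B$ is proper, this point extends to an arc in $B$, centred at some $m$. After a further base change, that arc lifts to $S$.

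By separatedness (K1), the two resulting families of stable $G$-surfaces are isomorphic. In particular $X\cong X_m$. By Lemma 2(a), $m$ does not depend on the arc.

By Lemma 2(b), the completion $\widehat S$ at $0$ is a closed subscheme of $N$. We have just shown that every arc as above lies in an $\operatorname{Aut}_G(X)$-translate of $\widehat S$. By Lemma 2(c), all these translates equal $\widehat S$. Hence
$$N=\widehat S .$$

So, after shrinking, the smooth varieties $S$ are étale charts covering $\mathcal N$. Thus $\mathcal N$ and $\overline{\mathcal M}^s$ are smooth, which is (2).

The maps $S\to B$ agree on overlaps, because they agree over $M_8$. They give an $\mathrm{Aff}$-equivariant morphism $\mathcal N\to B$ that is bijective on points. By Zariski's main theorem, $B$ is the coarse space of $\mathcal N$. With Proposition 1 and the rationality of $B$, this gives (1).

Finally, by the finiteness in (K1), every stable limit of Persson surfaces underlies a point of $\mathcal N$. So it is some $X_m$, which is (3). ∎

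## 5. The general degenerate covers

We prove Theorem A(4). The element $g_J$ equals the sum of the three labels outside $J$. So $g_J=g_j$, where $j\in J$ is the fourth point of the affine plane containing $I\setminus J$. By (3), the double line $C_J$ is a branch curve with label $g_j$ on both adjacent components. Define $j'\in J'$ in the same way.

In type II the pair $J\cap J'=\{4,5\}$ can be any pair in $J$. So two cases occur.

- **IIa:** $j\in\{4,5\}$, say $j=4$. Then $\{4,6,7,8\}$ is a plane. So is its complement, hence $j'=5$.
- **IIb:** $j\notin\{4,5\}$. By symmetry, $j'\notin\{4,5\}$. Say $j=1$ and $j'=8$.

Every component carries at least five distinct labels, so its normalized cover is irreducible.

**Singularities.** The cover is smooth over a crossing of two branches with different labels. The other local covers that occur are:

| Labels at the point | Local equations | Singularities above it |
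|---|---|---|
| $g,g$ | $\mu^2=xy$ | $8A_1$ |
| $g,g,h$ | $\mu^2=xy,\ \nu^2=x+y$ | $4A_3$ |
| three distinct | $\mu^2+\nu^2=\rho^2$ | $2A_1$ |

In type I, the only special point on either component is $D_j\cap C_J$. It gives $8A_1$.

In type II, the lines $C_J,D_4,D_5$ on $Y_J$ are concurrent. In case IIa their labels are $g_4,g_4,g_5$, giving $4A_3$. In case IIb they are distinct, giving $2A_1$, and $D_1\cap C_J$ gives $8A_1$ more. The plane $Y_{J'}$ is symmetric.

On the quadric, the branch curves are $D_1,D_2,D_3,C_{J'}$ in one ruling and $D_6,D_7,D_8,C_J$ in the other. In case IIa all eight labels differ, so the cover is smooth. In case IIb the points $D_1\cap C_J$ and $D_8\cap C_{J'}$ give $16A_1$.

**The surfaces.** On the planes and the quadric, the total branch divisor lies in $|-2K|$. The double cover given by $\chi_I$ is branched over all of it, so it has trivial canonical class. The full cover is étale over that double cover in codimension one, so it too has trivial canonical class.

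The minimal resolution is therefore K3 or abelian. When the cover is singular, the resolution contains rational curves and is K3. The smooth cover in case IIa has Euler number $16\,(2-\frac42)^2=0$, so it is abelian.

On $\mathbf F_1$, a general fibre of the ruling meets the branch divisor in four points, each with ramification index two. The components of its preimage have genus one, so the cover is an elliptic surface.

**The double curves.** The normalized cover of $C_J$ has group $G/\langle g_j\rangle$. It has label $g_i$ at $D_i\cap C_J$ for $i\in J\setminus\{j\}$, and labels add when points coincide.

In types I and IIa these are four distinct points whose labels generate the group. The cover is an elliptic curve. In case IIb there are three points, with labels $g_2$, $g_3$ and $g_4+g_5=g_2+g_3$. These generate a subgroup of index two, so the cover consists of two rational curves. ∎

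## 6. The Torelli theorem

### The period map in terms of lines

For a smooth cover of $\mathbb P^2$ obtained by adjoining roots $\sqrt{f_w}$, the eigenspace of $H^{2,0}$ belonging to $w$ is
$$H^0\big(\mathbb P^2,\mathcal O(|w|/2-3)\big)\tag{4}$$
[Pa, Prop. 4.1]. For a Persson surface only $w=I$ contributes, so $\pi$ is the canonical map. Hence $X$ determines its labelled lines up to $\mathrm{Aff}$.

Following a remark of Pardini [FNWZ, Remark 4.3], let $W$ be the cover obtained by adjoining $\sqrt{f_w}$ for all even $w$. It is the preimage of the plane $(\ell_i):\mathbb P^2\hookrightarrow\mathbb P^7$ under squaring of the coordinates. So it is a smooth complete intersection of five quadrics, and is simply connected. The map $W\to X$ is étale, because any two labels are independent. Thus $W$ is the universal cover of $X$.

The even subsets of $I$ form a group under symmetric difference, and $\mathcal H$ is the kernel of $w\mapsto\sum_{i\in w}i$. So the bundles $L$ correspond to the seven nonzero $v\in\mathbb F_2^3$. The cover $Z_L$ is obtained by adjoining the $\sqrt{f_w}$ with $\sum_{i\in w}i=v$. These sixteen sets $w$ are:

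- the four pairs $P_1,\dots,P_4$ of the form $\{i,i+v\}$;
- their complements $I_k=I\setminus P_k$;
- eight sets of size four.

By (4), only the $I_k$ contribute to the anti-invariant part of $H^{2,0}(Z_L)$. The rational cohomology of a finite quotient is the invariant part of the cohomology. So the eigenspace belonging to $I_k$ is pulled back from the K3 double plane branched over the six lines in $I_k$. The $k$-th period point is the period point of that double plane. By (T), it is equivalent to the projective class of this unordered sextuple.

Finally, $\widetilde M=M_8/\mathrm{Aff}_v$, where $\mathrm{Aff}_v$ is the stabilizer of the partition $\{P_k\}$. It has order $1344/7=192$. Let $R=R_0\rtimes S_4$ be the group of all permutations preserving this partition, where $R_0=(\mathbb Z/2)^4$ swaps within the pairs. It has order $384$. A transposition is not affine, so
$$[R:\mathrm{Aff}_v]=[R_0:R_0\cap\mathrm{Aff}_v]=2.\tag{5}$$

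### Recovering eight lines from four sextuples

**Lemma 3.** *Let $D\in M_8$ be general and $D'\in M_8$ arbitrary. Suppose that for each $k$ the unordered sextuples $\{D_i\}_{i\in I_k}$ and $\{D'_i\}_{i\in I_k}$ are projectively equivalent. Then $D'\in R_0D$.*

*Proof.* Choose permutations $\sigma_k$ of $I_k$ such that $(D'_i)_{i\in I_k}$ and $(D_{\sigma_k i})_{i\in I_k}$ are equivalent as ordered sextuples.

For a pair $P=\{i,j\}$, write $[Pa]=\det(\ell_i,\ell_j,\ell_a)$. With $P_4=\{a,b\}$, consider the cross-ratios
$$r_1=\frac{[P_2a][P_3b]}{[P_2b][P_3a]},\qquad r_2=\frac{[P_3a][P_1b]}{[P_3b][P_1a]},\qquad r_3=\frac{[P_1a][P_2b]}{[P_1b][P_2a]} .$$
Each $r_k$ is a projective invariant of the lines in $I_k$, and $r_1r_2r_3=1$. Applying this identity to $D'$, we find that $D$ satisfies
$$\sigma_1(r_1)\,\sigma_2(r_2)\,\sigma_3(r_3)=1,\tag{6}$$
where $\sigma_k$ acts on the indices.

There are finitely many equations of this form, allowing any pair in the role of $P_4$. We take $D$ general enough to satisfy only those that hold identically. So (6) is an identity. Determinants on different triples are non-proportional irreducible polynomials. Hence each of the four determinants in $\sigma_3(r_3)$ cancels against one in another factor. Its triple of indices therefore lies in
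$$I_3\cap I_2=P_1\cup P_4\qquad\text{or}\qquad I_3\cap I_1=P_2\cup P_4 .$$

The two triples containing $\sigma_3a$ together have five indices. If $\sigma_3a$ were in $P_1$, both would lie in the four-element set $P_1\cup P_4$, which is impossible. The same holds for $P_2$. So $\sigma_3a\in P_4$, and likewise $\sigma_3b\in P_4$. By symmetry, every $\sigma_k$ preserves every pair in $I_k$.

Now $\sigma_k(r_k)=r_k^{\pm1}$, with exponent $-1$ exactly when $\sigma_k$ swaps $a$ and $b$. Cancellation in (6) forces the three exponents to agree. By symmetry again, the $\sigma_k$ are restrictions of a single $\sigma\in R_0$.

The projectivities for $k=1$ and $k=2$ then agree on the four lines in $P_3\cup P_4$. So they are equal, and $D'=\sigma D$. ∎

**Proof of Theorem B.** By (T) and Lemma 3, a general fibre of $M_8\to(\Omega/\Gamma)^4$ is one $R_0$-orbit. A general fibre of $M_8\to(\Omega/\Gamma)^4/S_4$ is therefore one $R$-orbit. General orbits are free, because $S_8$ acts faithfully on $Q$, as its action on the $Z_J$ shows. By (5), both period maps have generic degree two. ∎

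## 7. Forgetting the group action

This section is not used above. It justifies the choice of stack in Theorem A. Let $\mathcal C$ be the closure of the Persson locus in the stack of stable surfaces.

**Proposition 4.** *The forgetful map $\overline{\mathcal M}^s\to\mathcal C$ is the normalization, and $\mathcal C$ is not normal.*

*Proof.* The map is representable, because $\mathrm{Aff}$ acts freely on the set of faithful $G$-actions on a given surface. It is finite by (K1). It is birational, because the canonical map of a Persson surface determines the action up to $\mathrm{Aff}$. Its source is smooth, so it is the normalization.

Fix $v\ne0$ and take four general lines, each counted twice, with $D_i=D_{i+v}$. This is a point of type 0. Let $X$ be its cover. The monodromy around each line is $h=(0,v)$. So $X$ has eight irreducible components, permuted simply transitively by $G/\langle h\rangle$.

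Over a general point of each line, $X$ has local equation $\mu^2=\nu^2$. The element $h$ acts by $(\mu,\nu)\mapsto(-\mu,-\nu)$, preserving each branch and fixing their intersection.

Let $\iota$ act as $h$ on one component and trivially on the other seven. It is an automorphism away from finitely many points, and it extends because $X$ is $S_2$. The conjugate $\iota g_i\iota^{-1}$ equals $g_i+h$ on two components and $g_i$ on the other six. So $\iota G\iota^{-1}\ne G$.

The original and conjugate actions are isomorphic, so both belong to $\mathcal N$. Their images in $\operatorname{Aut}(X)$ differ, so they give distinct points in the fibre of the normalization over $X:\operatorname{Spec}\mathbb C\to\mathcal C$. Hence $\mathcal C$ is not normal. ∎

We make no claim about whether this normalization is an isomorphism on coarse spaces.
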